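\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dP}{\dim_{\mathrm P}}
\allowdisplaybreaks[2]

\title{Uniform Dimensions and Exact Level-Set Measures\\
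for Systems of Nonlinear Stochastic Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\R^d$-valued solutions of
$$
\partial_tu(t,x)=\partial_x^2u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x),
$$
where $\dot W$ is space--time white noise. Khoshnevisan, Lee, Pu and Xiao proved that almost surely $x\mapsto u(t,x)$ doubles the Hausdorff dimension of every compact set at every time, provided that $d\ge4$ and $\sigma$ is Lipschitz and nondegenerate. They reached the natural range $d\ge2$ only for constant $\sigma$.

We close this gap. For $\sigma$ locally H\"older of any order, dimension doubling holds wherever $\sigma(u)$ has rank at least $2$. The analogues in time and in space--time hold at ranks $4$ and $6$, and all three thresholds are sharp. Below the thresholds, nondegenerate systems have continuous local times. For $d\le5$ we also prove a Perkins-type theorem: simultaneously for all levels $z$ at which $\sigma(z)$ is invertible, the exact parabolic Hausdorff measure on $\{u=z\}$ is a universal constant times $|\det\sigma(z)|$ times the local time. The proofs iterate a pathwise local linearization over a sequence of scales.
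\end{abstract}

\section{Introduction}\label{sec:intro}

Our object is the system of nonlinear stochastic heat equations
\begin{equation}\label{eq:SHE}
\partial_tu(t,x)=\partial_x^2u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x),
\qquad t>0,\ x\in\X.
\end{equation}
Here $\X\subset\R$ is an open interval, $u$ takes values in $\R^d$, $\sigma$ takes values in the $d\times m$ matrices, and $\dot W$ is a vector of $m$ independent space--time white noises.

Two classical theorems describe the geometry of a Brownian path outside a single null set. Kaufman~\cite{Kaufman} showed that planar Brownian motion doubles the Hausdorff dimension of all sets at once. Perkins~\cite{Perkins} showed that on the line the exact Hausdorff measure of the level set is a constant multiple of the local time, at all levels at once. Such statements apply to sets and levels chosen after the path has been seen. Monrad and Pitt~\cite{MP} extended the uniform dimension theory to locally nondeterministic Gaussian fields. For fractional Brownian motion and one fixed level, the exact measure was studied by Xiao~\cite{Xiao} and identified with the local time by Baraka and Mountford~\cite{BM}.

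Less is known for \eqref{eq:SHE}. For smooth, uniformly elliptic coefficients, Dalang et al.~\cite{DKN} found the dimensions of the range and of a fixed level set. Under similar assumptions, Boufoussi and Nachit~\cite{BN} constructed the local time of $t\mapsto u(t,x)$ for fixed $x$ and $d\le3$. Both works use Malliavin calculus. For additive noise and a fixed level, Lee and Xiao~\cite{LX} determined the exact Hausdorff gauge of the level set. The closest work to ours is that of Khoshnevisan et al.~\cite{KLPX}. For systems on the circle with Lipschitz coefficients and a nondegenerate square matrix $\sigma$, they proved that
\begin{equation}\label{eq:doubling}
\PP\bigl\{\dH u(\{t\}\times F)=2\dH F\ \text{ for all $t>0$ and all compact $F$}\bigr\}=1
\end{equation}
when $d\ge4$. They obtained \eqref{eq:doubling} for all $d\ge2$ when $\sigma$ is constant. This leaves open the cases $d=2,3$ with multiplicative noise.

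Our tool is local linearization,
$$
u(q)-u(p)\approx\sigma(u(p))\,[U(q)-U(p)]\qquad\text{for $q$ near $p$},
$$
where $U$ solves the additive equation with the same noise. It goes back to \cite{KSXZ,FKM,HP}, and related approximations are used for systems in \cite{DMX,KLPX}. Qian et al.~\cite{QTWX} proved it for spatially rough noise. They upgraded the moment bound on the remainder to a pathwise bound that is uniform on compact sets, and used that bound to carry exact oscillation laws from $U$ to $u$. We take this idea from their paper.

One application of the idea is not enough here. On a ball of radius $R$ the linearization describes $u$ only up to an error $R^{1+\delta}$, whereas the preimage of a ball of radius $r$ may be spread over the whole domain. We therefore linearize successively at the scales $r^{(1+\delta)^{-j}}$. Each step loses only a power of $\log(1/r)$, so the steps can be multiplied together. The scheme is related in spirit to the treatment of smooth images of measures by Hochman and Shmerkin~\cite{HS}. Galeati and Gubinelli~\cite{GG} studied a related question, the stability of irregularity under controlled perturbations.

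\begin{condition}\label{cond}
The drift $b$ is Borel and locally bounded, and $\sigma$ is locally H\"older continuous of some order $\alpha\in(0,1]$. The field $u$ is continuous on $(0,\infty)\times\X$ and adapted to a filtration $(\F_t)$ for which $W$ is a white noise. For $f\in C_c^\infty(\X)$ and $0<s<t$,
$$
\int_\X[u(t,x)-u(s,x)]f(x)\dd x
=\int_s^t\!\!\int_\X[uf''+b(u)f]\dd x\dd t'+\int_s^t\!\!\int_\X f\sigma(u)\dd W.
$$
\end{condition}

The condition is local. It covers mild solutions on the line, on an interval with the usual boundary conditions, and on the circle, which is a union of two arcs. Uniqueness is not assumed.

Equip $\R^2$ with the metric
$$
\rho((t,x),(s,y))=\max\{|t-s|^{1/4},|x-y|^{1/2}\}.
$$
We write $B(p,r)$ for its closed balls, and $\dH^\rho,\dP^\rho$ for the associated Hausdorff and packing dimensions. A \emph{slice} is a set of one of the forms
$$
\{t\}\times J\quad(Q=2),\qquad I\times\{x\}\quad(Q=4),\qquad I\times J\quad(Q=6),
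$$
where $I,J$ are nondegenerate compact intervals. The number $Q$ is its $\rho$-dimension. On a slice, $|\cdot|$ and $\mathrm dq$ refer to length or area, as appropriate. Slices in the theorems lie in $(0,\infty)\times\X$. Define the random open sets
$$
\OO_k=\{p\in(0,\infty)\times\X:\operatorname{rank}\sigma(u(p))\ge k\}.
$$

\begin{theorem}\label{thm:dim}
Under Condition~\ref{cond}, almost surely the following hold for every slice $S$.
\begin{itemize}
\item[(i)] Every set $F\subset S\cap\OO_Q$ satisfies
$$
\dH u(F)=\dH^\rho F,\qquad \dP u(F)=\dP^\rho F.
$$
\item[(ii)] If $S\cap\OO_Q=\emptyset$, then some compact $F\subset S$ satisfies $\dH u(F)<\dH^\rho F$.
\end{itemize}
\end{theorem}

In particular, \eqref{eq:doubling} holds whenever $\sigma$ has rank at least $2$ everywhere. This settles the cases $d=2,3$. If the rank is at least $4$, then $\dH u(F\times\{x\})=4\dH F$ for all $x$ and $F$ simultaneously. Below the thresholds we obtain local times.

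\begin{theorem}\label{thm:lt}
Under Condition~\ref{cond}, almost surely the following holds for every slice $S\subset\OO_d$ with $Q>d$. There are finite measures $L(z,\cdot)$ on $S$, carried by $u^{-1}(z)$, such that
$$
\int_Df(u(q))\dd q=\int_{\R^d}f(z)L(z,D)\dd z
$$
for all bounded Borel $f$ and all slices $D\subset S$ of the same type. The function $L(z,D)$ is jointly continuous in $z$ and the endpoints of $D$, and H\"older continuous in $z$. Every nonempty Borel subset $F$ of the open set $\{z:L(z,S)>0\}$ satisfies
\begin{equation}\label{eq:inverse}
\dH^\rho\bigl(S\cap u^{-1}(F)\bigr)=Q-d+\dH F.
\end{equation}
\end{theorem}

For $d\le5$, the local times on rectangles patch together to Radon measures $L(z,\cdot)$ on $\OO_d$, which we extend by zero. Let $\HH^g$ be the Hausdorff measure for the metric $\rho$ and the gauge
$$
g(s)=s^{6-d}\bigl(\log\log(1/s)\bigr)^{d/6}.
$$

\begin{theorem}\label{thm:exact}
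Assume Condition~\ref{cond} with $m=d\le5$. There is a constant $c_d\in(0,\infty)$, depending only on $d$, such that almost surely
\begin{equation}\label{eq:exact}
\HH^g\bigl(E\cap u^{-1}(z)\bigr)=c_d\,|\det\sigma(z)|\,L(z,E)
\end{equation}
for every $z$ with $\det\sigma(z)\ne0$ and every Borel set $E\subset(0,\infty)\times\X$.
\end{theorem}

To our knowledge, Theorem~\ref{thm:exact} is new even for additive noise. The constant $c_d$ is characterized in Lemma~\ref{lem:tail}, but we do not compute it. We also make no claim that the H\"older exponent obtained in Theorem~\ref{thm:lt} is optimal.

Section~\ref{sec:prelim} contains the estimates for the additive equation, and Section~\ref{sec:lin} the local linearization. Theorems~\ref{thm:dim} and~\ref{thm:lt} are proved in Section~\ref{sec:dim}, and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. The heat-kernel bounds are in the Appendix.

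\section{Gaussian framework and preliminary estimates}\label{sec:prelim}

\subsection{Covariance structure}

Enlarge the probability space and the filtration so that $W$ is a white noise on all of $\R^2$. Put
$$
G(t,x)=\frac{\one_{\{t>0\}}}{\sqrt{4\pi t}}e^{-x^2/(4t)},\qquad
K_{p,q}(w)=G(q-w)-G(p-w),\qquad U(q)=\int_{\R^2}K_{0,q}\dd W.
$$
The field $U$ has $m$ independent, identically distributed coordinates and stationary increments $U(q)-U(p)=\int K_{p,q}\dd W$. The fields $U(s^4t,s^2x)$ and $sU(t,x)$ have the same law. By Lemma~\ref{lem:kernel}, $\E|U(q)-U(p)|^2\le C\rho(p,q)^2$. We use a continuous version of $U$ and write $\|\cdot\|_n$ for the norm of $L^n(\Omega)$.

Throughout, $r$ is a small parameter and $\lambda=\log(1/r)$. An event depending on $r$ is \emph{overwhelming} if its probability is $1-O(r^N)$ for every $N$. The intersection of $r^{-O(1)}$ uniformly overwhelming events is overwhelming. By the Borel--Cantelli lemma, an overwhelming event occurs almost surely for all small dyadic $r$. For a compact rectangle $T$, the inequalities of Dudley and Borell show that the event
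\begin{equation}\label{eq:modulus}
\sup\{|U(q)-U(p)|:p,q\in T,\ \rho(p,q)\le r\}\le r\lambda
\end{equation}
is overwhelming.

The next lemma is strong local nondeterminism, a known property of $U$; see \cite{LX}. We give a short proof in the spirit of Pitt~\cite{Pitt}.

\begin{lemma}\label{lem:lnd}
Let $q_0,\dots,q_n$ be distinct points, and let $\Gamma$ be the covariance matrix of $(U_1(q_i)-U_1(q_0))_{1\le i\le n}$. Put
$$
\rho_i^-=\min_{j<i}\rho(q_i,q_j),\qquad \rho_i^+=\min_{j=0\text{ or }j>i}\rho(q_i,q_j).
$$
The conditional variance of the $i$th variable given the earlier ones lies between $c(\rho_i^-)^2$ and $C(\rho_i^-)^2$. Moreover, $(\Gamma^{-1})_{ii}\le C(\rho_i^-\wedge\rho_i^+)^{-2}$. The constants are absolute.
\end{lemma}

\begin{proof}
Let $\ell=\min_{j\ne i}\rho(q_i,q_j)$. Rescale a fixed bump to obtain a smooth function $\chi$ with $\chi(q_i)=1$ and support in $B(q_i,\ell/2)$. Then $f=(\partial_t-\partial_x^2)\chi$ satisfies $G*f=\chi$ and $\int f^2=C\ell^{-2}$. If $\sum_ja_j=0$, the covariance of $\sum_ja_jU_1(q_j)$ with $\int f\dd W_1$ is $\sum_ja_j\chi(q_j)=a_i$. By Cauchy--Schwarz,
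$$
\operatorname{Var}\Bigl(\sum_ja_jU_1(q_j)\Bigr)\ge ca_i^2\ell^2.
$$
Since $1/(\Gamma^{-1})_{ii}$ is the conditional variance given all the other variables, this proves the bound on $(\Gamma^{-1})_{ii}$. Applied to $q_0,\dots,q_i$, it gives the lower bound on the conditional variance. For the upper bound, subtract the value at the nearest earlier point.
\end{proof}

\subsection{Uniform occupation estimates}

In each dimension $k$, fix a smooth probability density $\varphi$ supported in the unit ball of $\R^k$. Put $\varphi_r=r^{-k}\varphi(\cdot/r)$ and $\psi_r=\varphi_{r/2}-\varphi_r$. Write $s_k(A)$ for the $k$th largest singular value of a matrix $A$.

\begin{proposition}\label{prop:gauss}
Fix a compact rectangle $T$, an integer $k\ge1$ and $\Lambda\ge1$. The following event is overwhelming. Let $r\le R\le1+\operatorname{diam}T$, let $D\subset T$ be any slice of diameter at most $R$, and let $p\in D$ and $z\in\R^k$. Let $A$ be any $k\times m$ matrix with $\|A\|\le\Lambda$ and $s_k(A)\ge1/\Lambda$. Then $Z(q)=A[U(q)-U(p)]-z$ satisfies
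\begin{align}
|\{q\in D:|Z(q)|\le\Lambda r\}|&\le\lambda^4r^Q(R/r)^{(Q-k)_+},\label{eq:G1}\\
\Bigl|\int_D\psi_r(Z(q))\dd q\Bigr|&\le\lambda^4R^{Q-k}(r/R)^{1/4}\qquad\text{if }k<Q.\label{eq:G2}
\end{align}
\end{proposition}

\begin{proof}
First fix the parameters. Let $n$ be even and $q_0=p$.

\emph{Step 1.} By successive conditioning and Lemma~\ref{lem:lnd},
$$
\PP\{|Z(q_i)|\le2\Lambda r\text{ for }1\le i\le n\}\le\prod_{i=1}^nC\min\{1,(r/\rho_i^-)^k\}.
$$
Bound the $i$th factor by the sum of the corresponding terms over $j<i$, and integrate in the order $q_n,\dots,q_1$. Since $|D\cap B(q_j,\ell)|\le C\ell^Q$, we get
\begin{equation}\label{eq:mom1}
\bigl\||\{q\in D:|Z(q)|\le2\Lambda r\}|\bigr\|_n\le Cn\lambda\,r^Q(R/r)^{(Q-k)_+}.
\end{equation}

\emph{Step 2.} We use the Fourier argument of Cuzick and DuPreez~\cite{CD}. As $\int\psi_1=0$, we have $|\widehat{\psi_r}(\xi)|\le C|r\xi|^{1/4}$. Fourier inversion gives
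$$
\Bigl|\E\prod_{i=1}^n\psi_r(Z(q_i))\Bigr|
\le C^nr^{n/4}(\det\Gamma)^{-k/2}\,\E\prod_{i=1}^n|\zeta_i|^{1/4},
$$
where $(\zeta_i)$ is centered Gaussian with covariance $\Gamma^{-1}\otimes I_k$. Since $\rho_i^\pm\le R$, Lemma~\ref{lem:lnd} gives $\|\zeta_i\|_n\le C\sqrt n\,R/(\rho_i^-\rho_i^+)$. By H\"older's inequality, the right side above is at most
$$
\bigl[Cn^{1/8}R^{-k}(r/R)^{1/4}\bigr]^n
\prod_i(R/\rho_i^-)^{k+1/4}\prod_i(R/\rho_i^+)^{1/4}.
$$
Integrate over $D^n$, and apply H\"older's inequality so that both products carry the exponent $k+1/2<Q$. The first is then integrated in the order $q_n,\dots,q_1$ and the second in the opposite order. Each integral is at most $(CnR^Q)^n$. Hence
\begin{equation}\label{eq:mom2}
\Bigl\|\int_D\psi_r(Z(q))\dd q\Bigr\|_n\le Cn^{9/8}R^{Q-k}(r/R)^{1/4}.
\end{equation}

\emph{Step 3.} Take $n\in[\lambda,\lambda+2]$. By Markov's inequality, both bounds hold with $\lambda^3$ in place of $\lambda^4$, except with probability $(C/\lambda)^n$. In \eqref{eq:G1}, replace the indicator by a Lipschitz function of $Z/r$ lying between the indicators of $\{|Z|\le\Lambda r\}$ and $\{|Z|\le2\Lambda r\}$.

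By Kolmogorov's theorem, the event that $|U(q)-U(q')|\le r^{-1}\rho(q,q')^{1/2}$ on $T$ is overwhelming. On this event both integrals vanish for $|z|\ge r^{-2}$. They change by at most $r^{-C}h^{1/8}$ when $p,z,A$ and the endpoints of $D$ move by a Euclidean distance $h\le1$. For each type of slice, a union bound over an $r^N$-net of the admissible parameters, with $N$ large, completes the proof.
\end{proof}

Let $\Omega_0$ be the almost sure event on which \eqref{eq:modulus}--\eqref{eq:G2} hold for all small dyadic $r$, for all rectangles $T$ with integer corners and all integers $k,\Lambda\ge1$. On $\Omega_0$, monotonicity extends \eqref{eq:modulus} and \eqref{eq:G1} to all small $r$, at the cost of a constant factor.

\section{Space--time local linearization}\label{sec:lin}

The argument in this section follows the freezing and grid method of \cite[Sections~3--5]{QTWX}. We need a version that is joint in $(t,x)$ and allows H\"older coefficients. Set
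$$
\mathcal R(p,q)=u(q)-u(p)-\sigma(u(p))[U(q)-U(p)].
$$

\begin{proposition}\label{prop:lin}
Let $0<\delta<\alpha/2$. Almost surely, for every compact rectangle $T\subset(0,\infty)\times\X$,
$$
\sup_{p\ne q\in T}\frac{|\mathcal R(p,q)|}{\rho(p,q)^{1+\delta}}<\infty.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: Localization.} It suffices to treat one $T$. Choose a compact rectangle $T'\subset(t_0,t_1)\times\X$, with $t_0>0$, that contains $T$ in its interior. Let $\chi\in C_c^\infty(\X)$ equal $1$ near the spatial projection of $T'$. Let $\tau$ be the first time $t\ge t_0$ at which $\max_{\operatorname{supp}\chi}|u(t,\cdot)|\ge M$. Since $\tau\to\infty$ as $M\to\infty$, we may work on $\{\tau>t_1\}$. The field $a=\chi\sigma(u)\one_{(t_0,\tau]}$ is bounded and predictable.

The mild form of the equation for $\chi u$ shows that, on $T'$ and before time $\tau$,
$$
u=\Psi+V,\qquad V(q)=\int G(q-w)a(w)\,W(\mathrm dw).
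$$
Here $\Psi$ solves the heat equation from time $t_0$, with initial value $\chi u(t_0,\cdot)$ and source $\chi b(u)+\chi''u-2\partial_x(\chi'u)$. The initial value and the last two source terms are supported away from $T'$, so they contribute Lipschitz functions on $T'$. Lemma~\ref{lem:kernel}(iii) handles $\chi b(u)$. Hence $|\Psi(p)-\Psi(q)|\le C\rho(p,q)^2$ before time $\tau$, with a deterministic $C$.

The Burkholder--Davis--Gundy (BDG) inequality and Lemma~\ref{lem:kernel}(ii) give $\|V(p)-V(q)\|_n\le C_n\rho(p,q)$. Therefore, for $w,w'\in T'$,
\begin{equation}\label{eq:holder-a}
\bigl\|[a(w)-a(w')]\one_{\{w,w'\text{ precede }\tau\}}\bigr\|_n\le C_n\rho(w,w')^\alpha.
\end{equation}

\emph{Step 2: Freezing the coefficient.} Let $p=(t,x)$ and $q$ lie in $T$, with $h=\rho(p,q)$ small. Put
$$
\ell=h^{1/2},\qquad B=B(p,\ell),\qquad p^*=(t-\ell^4,x),\qquad K=K_{p,q}.
$$
On $\{\tau>t_1\}$,
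\begin{align*}
\mathcal R(p,q)={}&\Psi(q)-\Psi(p)+\int_BK\,[a-a(p^*)]\one_{(t_0,\tau]}\dd W
+[a(p^*)-a(p)]\int_BK\dd W\\
&+\int_{B^c}Ka\dd W-a(p)\int_{B^c}K\dd W.
\end{align*}
The first integrand is predictable, since no point of $B$ is earlier than $p^*$. By the BDG and H\"older inequalities, \eqref{eq:holder-a} and Lemma~\ref{lem:kernel}(ii), the two terms involving $B$ have $L^n$ norm at most $C_nh\ell^\alpha$ on this event. The two terms involving $B^c$ have norm at most $C_nh^2/\ell$. Thus
\begin{equation}\label{eq:rem-moment}
\|\mathcal R(p,q)\one_{\{\tau>t_1\}}\|_n\le C_nh^{1+\alpha/2}\qquad\text{for every }n.
\end{equation}

\emph{Step 3: A pathwise bound.} For dyadic $r$, take a $\rho$-net of $T$ of mesh $r^{4/\alpha}$ with $r^{-O(1)}$ points. By \eqref{eq:rem-moment} and the Borel--Cantelli lemma, almost surely on $\{\tau>t_1\}$ and for small $r$, we have $|\mathcal R(p,q)|\le r^{1+\delta}$ for all net points with $\rho(p,q)\le2r$. By Kolmogorov's theorem, $u$ and $U$ are $1/2$-H\"older for $\rho$ on $T$. So $\mathcal R$ is $\alpha/2$-H\"older in each argument, and moving arbitrary points to the net changes it by $O(r^2)$.
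\end{proof}

\section{Uniform dimensions and local times}\label{sec:dim}

This section is deterministic: we fix an outcome in $\Omega_0$. The following notion is adapted from Gubinelli's controlled paths~\cite{Gub}.

\begin{definition}
A map $Y:S\to\R^d$ on a slice $S$ is \emph{controlled of rank $k$}, with parameters $\Lambda\ge1$ and $\delta\in(0,1]$, if there are $d\times m$ matrices $A(p)$ with $\|A(p)\|\le\Lambda$ and $s_k(A(p))\ge1/\Lambda$ such that
$$
|Y(q)-Y^p(q)|\le\Lambda\rho(p,q)^{1+\delta},\qquad
Y^p(q):=Y(p)+A(p)[U(q)-U(p)],
$$
for all $p,q\in S$.
\end{definition}

In this section, constants and the meaning of ``small'' may depend on the outcome and on $S,\Lambda,\delta,d,\e$, but not otherwise on $Y$. By \eqref{eq:modulus},
\begin{equation}\label{eq:Ymod}
|Y(p)-Y(q)|\le Cr\lambda\qquad\text{if }\rho(p,q)\le r.
\end{equation}

\subsection{Iteration of the linearization}

For $r\le R$, let $\NN(R,r)$ be the smallest number $N$ such that every set
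\begin{equation}\label{eq:preimage}
\{q\in S\cap B(p,R):|Y(q)-z|\le r\},\qquad p\in S,\ z\in\R^d,
\end{equation}
can be covered by $N$ balls of radius $r$ centered in $S$.

\begin{lemma}\label{lem:cover}
Let $Y$ be controlled of rank $k$, and let $\e>0$. For small $r$ and $r\le R\le1+\operatorname{diam}S$,
$$
\NN(R,r)\le r^{-\e}(R/r)^{(Q-k)_+}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: One scale.} Suppose that $R^{1+\delta}\le r$. Let $q_1,\dots,q_N$ be a maximal $r$-separated subset of \eqref{eq:preimage}. The sets $S\cap B(q_i,r/\lambda)$ are disjoint, have measure at least $c(r/\lambda)^Q$, and lie in the slice $S\cap B(p,2R)$. On each of them $|Y^p-z|\le Cr$, by the definition of control and \eqref{eq:modulus}.

Let $\Pi$ be the orthogonal projection onto the first $k$ left singular vectors of $A(p)$. Applying \eqref{eq:G1} to $\Pi(Y^p-z)$, we get
\begin{equation}\label{eq:onestep}
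\NN(R,r)\le C\lambda^{10}(R/r)^{(Q-k)_+}\qquad\text{if }R^{1+\delta}\le r\le R.
\end{equation}

\emph{Step 2: All scales.} For $r\le r'\le R$, the definition gives
$$
\NN(R,r)\le\NN(R,r')\,\NN(r',r).
$$
Fix $J$ with $Q(1+\delta)^{-J}<\e/2$, and set $r_j=\min\{R,r^{(1+\delta)^{-j}}\}$ for $0\le j\le J$. Then $r_{j+1}^{1+\delta}\le r_j\le r_{j+1}$, and all the $r_j$ are small when $r$ is. A volume bound gives $\NN(R,r_J)\le C(R/r_J)^Q\le Cr^{-\e/2}$. Applying \eqref{eq:onestep} $J$ times, we obtain
$$
\NN(R,r)\le Cr^{-\e/2}(C\lambda^{10})^J(R/r)^{(Q-k)_+}.\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:dim}
Let $Y$ be controlled of rank $k$. For every nonempty $F\subset S$,
$$
\dH Y(F)\le\dH^\rho F\le\dH Y(F)+(Q-k)_+,
$$
and the same holds for packing dimension.
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{eq:Ymod}. By Lemma~\ref{lem:cover}, the preimage of a small ball of radius $r$ is covered by $Cr^{-\e-(Q-k)_+}$ balls of radius $r$. Pulling back coverings of $Y(F)$ gives the second inequality for Hausdorff dimension and for upper box dimension. Packing dimension is the infimum, over countable covers, of the supremum of the upper box dimensions of the pieces. So the second inequality holds for it too.
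\end{proof}

\subsection{Linearization of local times}

\begin{proposition}\label{prop:lt}
Let $Y:S\to\R^d$ be controlled of rank $d<Q$, and put $\beta=\delta/13$. Then $Y$ has a local time $L_Y$ with all the properties listed in Theorem~\ref{thm:lt}. Let $D\subset S$ be a slice of the same type, with diameter at most $R\le1+\operatorname{diam}S$. Uniformly in $z$ and $D$, the following hold.
\begin{itemize}
\item[(i)] For small dyadic $r\le R^{1+\delta/2}$,
$$
\Bigl|L_Y(z,D)-\int_D\varphi_r(Y(q)-z)\dd q\Bigr|\le CR^{Q-d}r^\beta.
$$
\item[(ii)] For small $R$ and $p\in D$,
$$
L_Y(z,D)\le CR^{Q-d}\log^4(1/R),\qquad |L_Y(z,D)-L_{Y^p}(z,D)|\le CR^{Q-d+\beta}.
$$
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: One cell.} Let $r$ be dyadic and define $R_1$ by $r=R_1^{1+\delta/2}$. Let $D'$ be a slice of diameter at most $2R_1$, and let $p\in D'$. On $D'$ we have $|Y-Y^p|\le CrR_1^{\delta/2}$. Both $\varphi_r$ and $\psi_r$ are supported in the ball of radius $r$ and have Lipschitz constant at most $Cr^{-d-1}$. So \eqref{eq:G1} gives, for $f=\varphi_r$ or $f=\psi_r$,
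\begin{equation}\label{eq:compare}
\int_{D'}|f(Y-z)-f(Y^p-z)|\dd q\le C\lambda^4R_1^{Q-d+\delta/2}.
\end{equation}
Together with \eqref{eq:G2}, this yields
\begin{equation}\label{eq:cell}
\Bigl|\int_{D'}\psi_r(Y-z)\dd q\Bigr|\le C\lambda^4R_1^{Q-d+\delta/8}.
\end{equation}

\emph{Step 2: Summation.} Suppose that $R\ge R_1$. Cut $D$ along a grid with steps $R_1^4$ in time and $R_1^2$ in space. At most $C\NN(R,R_1)$ of the pieces meet $\{|Y-z|\le r\}$. Since $R_1\le r^{2/3}$, Lemma~\ref{lem:cover} and \eqref{eq:cell} give
$$
\Bigl|\int_D\psi_r(Y-z)\dd q\Bigr|\le CR^{Q-d}\lambda^4r^{\delta/12-\e}\le CR^{Q-d}r^\beta
$$
for a small enough $\e$. This is summable over dyadic $r$. Hence $\int_D\varphi_r(Y-z)\dd q$ converges, uniformly in $z$ and $D$, to a jointly continuous limit $L_Y(z,D)$ that satisfies (i).

The limit is a density of the occupation measure of $Y$ on $D$. For each $z$, the measures $\varphi_r(Y(q)-z)\dd q$ have uniformly convergent distribution functions. They therefore converge weakly to a measure $L_Y(z,\cdot)$, which is carried by $Y^{-1}(z)$. By (i),
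$$
|L_Y(z,D)-L_Y(z',D)|\le Cr^\beta+Cr^{-d-1}|z-z'|,
$$
and optimizing in $r$ gives H\"older continuity.

For (ii), note that $Y^p$ is controlled with the same parameters. Apply (i) to $Y$ and to $Y^p$, with the largest dyadic $r\le R^{1+\delta/2}$. Then use \eqref{eq:compare} with $f=\varphi_r$, and \eqref{eq:G1}.

\emph{Step 3: Inverse images.} The upper bound in \eqref{eq:inverse} follows from Proposition~\ref{prop:dim}. Let $s=0$ or $0<s<\dH F$. By Frostman's lemma, $F$ carries a probability measure $\mu$ that gives mass at most $CR^s$ to balls of radius $R$. The measure $\int L_Y(z,\cdot)\,\mu(\mathrm dz)$ is nonzero and is carried by $Y^{-1}(F)$. By (ii) and \eqref{eq:Ymod}, it gives mass at most $CR^{Q-d+s}\log^{4+s}(1/R)$ to small balls of radius $R$. The mass distribution principle gives the lower bound.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:dim} and~\ref{thm:lt}}

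Work on the intersection of $\Omega_0$ with the event of Proposition~\ref{prop:lin}. On every slice contained in $\OO_k$, the map $u$ is controlled of rank $k$, with the continuous matrices $A(p)=\sigma(u(p))$. Theorem~\ref{thm:lt} is therefore a case of Proposition~\ref{prop:lt}. The set $S\cap\OO_Q$ is a countable union of slices of the same type contained in $\OO_Q$. So Theorem~\ref{thm:dim}(i) follows from Proposition~\ref{prop:dim} and the countable stability of both dimensions.

For Theorem~\ref{thm:dim}(ii), let $k<Q$ be the largest rank of $A$ on $S$, attained at $p_0$. If $k=0$, then $u$ is $(1+\delta)$-H\"older for $\rho$ on $S$, and we take $F=S$.

Otherwise, let $\Pi$ be the orthogonal projection onto the range of $A(p_0)$. The rank equals $k$ near $p_0$ in $S$, so the range of $A(p)$ varies continuously there. On a small slice $S'\subset S$ of the same type around $p_0$, we thus have $|A(p)v|\le2|\Pi A(p)v|$ for all $v$, and $\Pi u$ is a $k$-dimensional controlled map of rank $k$. By Proposition~\ref{prop:lt}, $\Pi u$ has a level set $F\subset S'$ with $\dH^\rho F=Q-k>0$. For $p,q\in F$,
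$$
|u(q)-u(p)|\le2\bigl|\Pi A(p)[U(q)-U(p)]\bigr|+|\mathcal R(p,q)|\le3|\mathcal R(p,q)|\le C\rho(p,q)^{1+\delta}.
$$
Hence $\dH u(F)\le(Q-k)/(1+\delta)<\dH^\rho F$. \qed

\section{Exact Hausdorff measure of the level sets}\label{sec:exact}

From now on $m=d\le5$ and $Q=6$. Let $\mathcal D(p,s)$ be the family of translates of $[0,s^4]\times[0,s^2]$ that contain $p$. They have diameter $s$, and every set of diameter $s$ containing $p$ lies in one of them. The field $U$ is controlled by itself, so it has a local time $L_U$. Define
$$
\Xi(p,s)=s^{d-6}\sup_{D\in\mathcal D(p,s)}L_U(U(p),D),\qquad
\Theta(p)=\limsup_{s\downarrow0}\frac{\Xi(p,s)}{(\log\log(1/s))^{d/6}}.
$$
We shall show that $\Theta$ is essentially constant on every level set of $u$.

\subsection{Tails and localization of the Gaussian density}

By scaling and stationarity, $\Xi(p,s)$ has the same law as $\Xi:=\Xi(0,1)$.

\begin{lemma}\label{lem:tail}
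The number
$$
a_d:=\liminf_{y\to\infty}\bigl(-y^{-6/d}\log\PP\{\Xi>y\}\bigr)
$$
lies in $(0,\infty)$. We define $c_d=a_d^{d/6}$.
\end{lemma}

\begin{proof}
Let $D$ be $[0,1]^2$ or $B(0,1)$, and take $q_0=0$. By \eqref{eq:mom2}, $\int_D\varphi_r(U)\dd q$ converges to $L_U(0,D)$ in every $L^n(\Omega)$. Dominated convergence gives
$$
\E L_U(0,D)^n=(2\pi)^{-nd/2}\int_{D^n}(\det\Gamma)^{-d/2}\dd q_1\cdots\mathrm dq_n.
$$
Splitting according to whether $\rho_i^-\le n^{-1/6}$ shows that $\int_D(\rho_i^-)^{-d}\dd q_i\le Cn^{d/6}$. By Lemma~\ref{lem:lnd}, $\|L_U(0,D)\|_n\le Cn^{d/6}$. Since $\Xi\le L_U(0,B(0,1))$, we get $a_d>0$.

Now let $D=[0,1]^2$ and $n=j^6$. Cut $D$ into $n$ congruent rectangles of diameter $1/j$. List them so that the first contains $0$ and consecutive ones touch. If $q_i$ lies in the $i$th rectangle for every $i$, then $\det\Gamma\le(C/j)^{2n}$. Since $\det\Gamma$ is symmetric in $q_1,\dots,q_n$,
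$$
\E L_U(0,D)^n\ge n!\,n^{-n}(cj)^{dn}\ge(c'n^{d/6})^n.
$$
The Paley--Zygmund inequality for $L_U(0,D)^n$ now gives $\PP\{L_U(0,D)\ge c'n^{d/6}/2\}\ge C^{-n}$. Since $\Xi\ge L_U(0,D)$, we get $a_d<\infty$.
\end{proof}

Fix $\delta\in(0,\alpha/2)$ and a compact rectangle $T\subset(0,\infty)\times\X$. For dyadic $r$, put
$$
\theta=\delta/100,\qquad \kappa=\lambda^{-20},\qquad R'=r^{1-4\theta},\qquad R=r^{1-5\theta}.
$$
For $p\in T$ and $s\in[r^{1-2\theta},r^{1-3\theta}]$, define
$$
X_{p,s}(q)=\int_{B(p,s\kappa^{-7})\setminus B(p,s\kappa^7)}K_{p,q}\dd W,\qquad
\widetilde\Xi(p,s)=s^{d-6}\sup_{D\in\mathcal D(p,s)}\int_D\varphi_{\kappa s}(X_{p,s}(q))\dd q.
$$
For small $r$, the variable $\widetilde\Xi(p,s)$ depends only on the noise in an annulus inside $B(p,R')$. Creating independence between scales in this way is an idea of Talagrand~\cite{Tal}.

\begin{lemma}\label{lem:local}
Uniformly in $p$ and $s$ as above, it is overwhelming that
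$$
|\Xi(p',s)-\widetilde\Xi(p,s)|\le1\qquad\text{for all }p'\in B(p,2r^{1-\theta}).
$$
\end{lemma}

\begin{proof}
Define $\Xi'(p,s)$ like $\widetilde\Xi(p,s)$, with $U(q)-U(p)$ in place of $X_{p,s}(q)$. Sum \eqref{eq:G2} over the resolutions $2^{-j}\kappa s$, $j\ge0$. On an overwhelming event this gives, for all $p'$,
$$
|\Xi(p',s)-\Xi'(p',s)|\le C\lambda^4\kappa^{1/4}=C/\lambda.
$$

Translating $D\in\mathcal D(p',s)$ by $p-p'$ changes it by a set of area at most $Cr^{2\theta}s^6$. Also, $|U(p)-U(p')|\le C\lambda r^{1-\theta}$ by \eqref{eq:modulus}, and $\varphi_{\kappa s}$ has Lipschitz constant at most $C(\kappa s)^{-d-1}$. Therefore
$$
|\Xi'(p',s)-\Xi'(p,s)|\le C\kappa^{-6}\lambda r^\theta.
$$

Finally, Lemma~\ref{lem:kernel} gives $\|U(q)-U(p)-X_{p,s}(q)\|_n\le C\sqrt n\,s\kappa^7$ for $q\in B(p,s)$. By Minkowski's inequality,
$$
\|\Xi'(p,s)-\widetilde\Xi(p,s)\|_n\le C\sqrt n\,\kappa.
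$$
Markov's inequality with $n=\lceil\lambda\rceil$ finishes the proof.
\end{proof}

\subsection{Rare local events are rare on every level}

Tile $T$ by congruent \emph{cells} of diameter at most $r^{1+\theta}$, with sides comparable to $r^{4(1+\theta)}$ and $r^{2(1+\theta)}$. Suppose that each cell center $p$ carries an event $E_p$, determined by the noise in $B(p,R')$, with $\PP(E_p)\le\eta_r\le1$. Let $\mathcal B_r$ be the union of the cells whose event occurs.

\begin{lemma}\label{lem:sparse}
Almost surely on $\{T\subset\OO_d\}$, there is a finite $C$ such that, for all small dyadic $r$ and all $z\in u(T)$,
$$
|\{q\in\mathcal B_r:|u(q)-z|\le r\}|\le C(\eta_r+r^{1/2})r^d.
$$
\end{lemma}

\begin{proof}
It suffices to treat, for each integer $\Lambda$, the levels in
$$
\mathcal Z=\{z:|z|\le\Lambda,\ \|\sigma(z)^{-1}\|\le\Lambda\}.
$$
Replacing the condition $|u(q)-z|\le r$ by $|u(q)-z|\le2r$, we may restrict $z$ to a deterministic $r$-net of $\mathcal Z$.

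\emph{Step 1: Linearized indicators.} For a center $p=(t,x)$, put
$$
p^*=(t-R^4,x),\qquad H_p=(t-R^4,t+R^4]\times[x-\lambda R^2,x+\lambda R^2].
$$
Decompose $U(p)-U(p^*)=P_p+V_p+V_p'+e_p$ according to the region of the noise:
\begin{itemize}
\item $P_p$ comes from times up to $t-R^4$;
\item $V_p'$ comes from $B(p,R')$, and $V_p$ from $H_p\setminus B(p,R')$;
\item $e_p$ is the rest.
\end{itemize}
The coordinates of $V_p$ are independent, with equal variances comparable to $R^2$. The coordinates of $P_p$, $V_p'$ and $e_p$ have variances at most $CR^2$, $CR'^2$ and $e^{-c\lambda^2}$, respectively. So it is overwhelming that, for all centers $p$,
$$
|P_p|+|V_p|\le\lambda R,\qquad|V_p'|\le\lambda R',\qquad|e_p|\le r^2.
$$
The vector $w_p=\sigma(z)^{-1}(z-u(p^*))-P_p$ is $\F_{t-R^4}$-measurable. Let $\xi_p$ be the indicator of
$$
\{|w_p|\le\lambda^2R,\quad|V_p'|\le\lambda R',\quad|V_p+V_p'-w_p|\le4\Lambda r\}.
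$$

Suppose that $|u(p^*)-z|\le C\lambda^2R$. Since $(1-5\theta)(1+\delta)>1$, Proposition~\ref{prop:lin} and the H\"older continuity of $\sigma$ give
\begin{equation}\label{eq:level-lin}
u(p)-z=\sigma(z)(V_p+V_p'-w_p)+o(r),
\end{equation}
uniformly in $p$ and $z$. The supposition holds if $|u(p)-z|\le3r$, and also if $\xi_p=1$. Moreover, $u$ oscillates by $o(r)$ on each cell. So almost surely, for small $r$:
\begin{itemize}
\item[(a)] if $|u-z|\le2r$ somewhere in the cell of $p$, then $\xi_p=1$;
\item[(b)] if $\xi_p=1$, then $|u-z|\le Cr$ throughout the cell of $p$.
\end{itemize}

\emph{Step 2: Conditional probabilities.} Split the centers into at most $C\lambda r^{-36\theta}$ sublattices, each with time spacing at least $2R^4$ and space spacing at least $3\lambda R^2$. Order each sublattice by time and then by position. Let $\mathcal G_p$ be generated by $\F_{t-R^4}$ and the noise in the earlier boxes $H_{p'}$ of the sublattice that have the same time coordinate as $p$. These $\sigma$-fields increase, and $\xi_p$ and $E_p$ are measurable with respect to the next one. The noise in $H_p$ is independent of $\mathcal G_p$.

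The vector $V_p$ is independent of $(V_p',E_p)$. On the ball of radius $2\lambda^2R$, its density changes by a factor of at most $\exp(C\lambda^3R'/R)\le2$ under shifts of size $\lambda R'$. Put
$$
\pi_p=\one_{\{|w_p|\le\lambda^2R\}}\,\PP\{|V_p-w|\le4\Lambda r\}\big|_{w=w_p}.
$$
Since $\PP\{|V_p'|\le\lambda R'\}\ge1/2$, we obtain
\begin{equation}\label{eq:cond}
\E[\xi_p\one_{E_p}\mid\mathcal G_p]\le2\eta_r\pi_p,\qquad\E[\xi_p\mid\mathcal G_p]\ge\pi_p/4.
\end{equation}

\emph{Step 3: Concentration.} If $\zeta_i$ are adapted indicators with conditional means $\mu_i$, then the partial products of $e^{\zeta_i-2\mu_i}$ and of $e^{\mu_i/2-\zeta_i}$ are supermartingales. By \eqref{eq:cond} and Markov's inequality, the following hold on each sublattice with probability at least $1-2e^{-\lambda^2}$:
$$
\sum\xi_p\one_{E_p}\le4\eta_r\sum\pi_p+\lambda^2,\qquad
\tfrac18\sum\pi_p\le\sum\xi_p+\lambda^2.
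$$
Take a union bound over the sublattices and the net. Almost surely, for small $r$,
$$
\sum_p\xi_p\one_{E_p}\le32\eta_r\sum_p\xi_p+C\lambda^3r^{-36\theta}.
$$
Multiply by the area of a cell, and use (a) and (b):
$$
|\{q\in\mathcal B_r:|u(q)-z|\le2r\}|\le32\eta_r|\{q\in T:|u(q)-z|\le Cr\}|+C\lambda^3r^{6-30\theta}.
$$
On $\{T\subset\OO_d\}$ the function $L(\cdot,T)$ is bounded, so the first term is at most $C\eta_rr^d$. The second is at most $r^{d+1/2}$, because $d\le5$ and $\theta<1/200$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Steps 1 and 2 take place on the event $\{T\subset\OO_d\}$. Their exceptional null sets do not depend on $z$.

\medskip\noindent\emph{Step 1: For every $z$, $\Theta\le1/c_d$ at $L(z,\cdot)$-almost every point of $T$.}
Fix $v>1/c_d$ and an integer $J\ge1$. Put
$$
y=v(\log\lambda)^{d/6},\qquad\mathcal S_r=\{2^{j/J}r^{1-2\theta}:0\le j\le J\},
$$
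and define
$$
E_p=\Bigl\{\max_{s\in\mathcal S_r}\widetilde\Xi(p,s)>y-1\Bigr\},\qquad
\mathcal E_r=\Bigl\{p'\in T:\max_{s\in\mathcal S_r}\Xi(p',s)>y\Bigr\}.
$$
Since $a_dv^{6/d}>1$, Lemmas~\ref{lem:tail} and~\ref{lem:local} give some $\gamma>0$ such that, for small $r$,
$$
\PP(E_p)\le(J+1)\PP\{\Xi>y-2\}+O(r)\le\lambda^{-1-\gamma}.
$$
Lemma~\ref{lem:local} also shows that almost surely, for small $r$, the $r^{1-\theta}$-neighborhood of $\mathcal E_r$ in $T$ lies in $\mathcal B_r$.

Cut $T$ along a grid into rectangles of diameter at most $R_1=r^{1-\theta}$. Those that meet $\mathcal E_r\cap u^{-1}(z)$ lie in $\mathcal B_r$. By Lemma~\ref{lem:cover}, there are at most $Cr^{-\e}R_1^{d-6}$ of them. Since $r\le R_1^{1+\theta}$, Proposition~\ref{prop:lt}(i) applies to each, with $2\theta$ in place of $\delta$ and $\beta=2\theta/13$. Taking $\e=\beta/2$ and using Lemma~\ref{lem:sparse}, we get
\begin{align*}
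L(z,\mathcal E_r)&\le Cr^{-d}|\{q\in\mathcal B_r:|u(q)-z|\le r\}|+Cr^{\beta/2}\\
&\le C\bigl(\lambda^{-1-\gamma}+r^{1/2}+r^{\beta/2}\bigr).
\end{align*}
This is summable over dyadic $r$. So $L(z,\cdot)$-almost every $p$ belongs to only finitely many $\mathcal E_r$.

Every small $s$ is within a factor $2^{1/J}$ of a larger element of some $\mathcal S_r$, and $s^{6-d}\Xi(p,s)$ is nondecreasing in $s$. Hence $\Theta(p)\le2^{6/J}v$ for such $p$. Let $J\to\infty$ and $v\downarrow1/c_d$ along sequences.

\medskip\noindent\emph{Step 2: For every $z$, $\Theta\ge1/c_d$ at $\HH^g$-almost every point of $T\cap u^{-1}(z)$.}
Fix $0<v<v'<1/c_d$, and choose $a'>a_d$ with $\gamma:=1-a'(v')^{6/d}>0$. By the definition of $a_d$, there are $y_k\to\infty$ with $\PP\{\Xi>y_k\}\ge\exp(-a'y_k^{6/d})$. For large $k$, choose a dyadic $r=r_k$ such that
$$
y+2\le y_k\le v'(\log\lambda)^{d/6},\qquad\text{where }y=v(\log\lambda)^{d/6}.
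$$
For the rest of this step, $r$ runs through this sequence. By Lemma~\ref{lem:local},
$$
\PP\{\widetilde\Xi(p,s)>y+1\}\ge\PP\{\Xi>y_k\}-O(r)\ge\tfrac12\lambda^{\gamma-1}.
$$

Let $\mathcal S_r$ consist of the numbers $r^{1-2\theta}\kappa^{-15j}$, $j\ge0$, that do not exceed $r^{1-3\theta}$. There are at least $c\lambda/\log\lambda$ of them. The corresponding annuli are disjoint, so the variables $\widetilde\Xi(p,s)$, $s\in\mathcal S_r$, are independent. Define
$$
E_p=\Bigl\{\max_{s\in\mathcal S_r}\widetilde\Xi(p,s)\le y+1\Bigr\},\qquad
\mathcal E_r=\Bigl\{p'\in T:\max_{s\in\mathcal S_r}\Xi(p',s)\le y\Bigr\}.
$$
Then $\PP(E_p)\le\exp(-c\lambda^\gamma/\log\lambda)\le\lambda^{-20}$ for small $r$. As before, the $r^{1-\theta}$-neighborhood of $\mathcal E_r$ in $T$ eventually lies in $\mathcal B_r$.

Take a maximal $r\lambda^{-2}$-separated subset of $\mathcal E_r\cap u^{-1}(z)$. The balls of radius $r\lambda^{-2}/3$ around its points are disjoint. By \eqref{eq:Ymod}, their intersections with $T$ lie in $\{q\in\mathcal B_r:|u(q)-z|\le r\}$. By Lemma~\ref{lem:sparse}, there are at most $C\lambda^{-8}r^{d-6}$ such points. So $\mathcal E_r\cap u^{-1}(z)$ has a cover by sets of diameter at most $r$ whose total $g$-weight is at most $C\lambda^{-8}\log\lambda$, and this tends to $0$.

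A point $p\in T$ with $\Theta(p)<v$ lies in $\mathcal E_{r_k}$ for all large $k$. Hence the points of $T\cap u^{-1}(z)$ with $\Theta<v$ form an $\HH^g$-null set. Let $v\uparrow1/c_d$ along a sequence.

\medskip\noindent\emph{Step 3: Comparison of the two measures.}
Work on the almost sure event on which Steps 1 and 2 hold for all rectangles $T\subset\OO_d$ with rational corners. Let $\det\sigma(z)\ne0$ and $u(p)=z$. Then $p$ is interior to such a rectangle. The linearization of $u$ at $p$ is $z+\sigma(z)[U-U(p)]$. By Proposition~\ref{prop:lt}(ii) and a linear change of variables,
$$
L(z,D)=\frac{L_U(U(p),D)}{|\det\sigma(z)|}+O(s^{6-d+\delta/13}),\qquad D\in\mathcal D(p,s).
$$
Consequently,
\begin{equation}\label{eq:density}
\Delta(p):=\limsup_{s\downarrow0}\sup_{D\in\mathcal D(p,s)}\frac{L(z,D)}{g(s)}=\frac{\Theta(p)}{|\det\sigma(z)|}.
\end{equation}

We now use the density theorems for Hausdorff measures \cite[2.10.17--2.10.18]{Fed}. For a Borel set $E$ in the interior of $T$ and $v>0$, they state that:
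\begin{itemize}
\item if $\Delta\le v$ on $E$, then $L(z,E)\le v\HH^g(E)$;
\item if $\Delta\ge v$ on $E$, then $L(z,E)\ge v\HH^g(E)$.
\end{itemize}
They apply because $g$ is doubling and every set lies in one of our rectangles of the same diameter. Take $v=(c_d|\det\sigma(z)|)^{-1}$. The first inequality and Step~1 give ``$\ge$'' in \eqref{eq:exact}. The second inequality and Step~2 give ``$\le$''. This proves \eqref{eq:exact} for Borel sets in the interior of $T$. The interiors of countably many such rectangles cover $u^{-1}(z)$, so countable additivity completes the proof. \qed

\appendix
\section{Auxiliary heat-kernel estimates}

\begin{lemma}\label{lem:kernel}
Let $p,q\in\R^2$ and $h=\rho(p,q)$.
\begin{itemize}
\item[(i)] For every $\ell>0$, we have $\int_{B(p,\ell)}G(q-w)^2\dd w\le C\ell^2$.
\item[(ii)] For $\ell\ge2h$, we have $\int_{B(p,\ell)^c}K_{p,q}^2\dd w\le Ch^4\ell^{-2}$. Moreover, $\int_{\R^2}K_{p,q}^2\dd w\le Ch^2$.
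\item[(iii)] For $\ell\ge2h$, we have $\int_{B(p,\ell)}|K_{p,q}|\dd w\le Ch^2\ell^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $G$ is smooth away from the origin, and $G(s^4t,s^2x)=s^{-2}G(t,x)$. Therefore
$$
|G(w)|\le C\rho(0,w)^{-2},\qquad|\partial_xG(w)|\le C\rho(0,w)^{-4},\qquad|\partial_tG(w)|\le C\rho(0,w)^{-6}.
$$
A ball of radius $\ell$ has area $4\ell^6$. Part (i) follows by integrating separately over $B(q,\ell)$ and over $B(p,\ell)\setminus B(q,\ell)$.

For $\rho(p,w)\ge2h$, the mean value theorem gives $|K_{p,q}(w)|\le Ch^2\rho(p,w)^{-4}$. Integrating the square gives the first bound in (ii). Adding (i) with $\ell=2h$ gives the second. For (iii), the ball $B(p,2h)$ contributes at most $Ch^4$, and the rest of $B(p,\ell)$ at most $Ch^2\ell^2$.
\end{proof}

\end{document}
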